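# Strong-Separation Logic Beyond Lists and Trees: General Data Structures and Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagel and Zuleger proved that quantifier-free strong-separation logic, with unrestricted negation and magic wand, is PSPACE-complete for built-in lists and trees. We prove the same bound for every fixed collection of rooted, MSO-definable data structures of bounded treewidth. For user-supplied inductive definitions in the standard bounded-treewidth class, we show that the logic is 2EXPTIME-complete. It is EXPTIME-complete for rules of bounded width and PSPACE-complete for every fixed system of rules. Finally, over the original one-field heaps, the logic remains decidable with arbitrary first-order quantifiers and is TOWER-complete.

## 1. Previous results and contribution

In strong-separation logic (SSL), two heaps may be combined only if every location they share is the value of a variable. The best previous results that I know of are the following.

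- **SSL.** Pagel and Zuleger [14] proved that quantifier-free SSL with list segments is PSPACE-complete. Under the standard semantics this logic is undecidable [8]. The journal version [15] and Pagel's thesis [13] add a built-in tree predicate. The thesis also treats data constraints, which we do not consider. In [14], nested structures, bounded-treewidth definitions and quantifiers are left for future work.
- **User-defined predicates.** For the definitions of Iosif, Rogalewicz and Šimáček [11], Matheja, Pagel and Zuleger [12] decide satisfiability in 2EXPTIME, provided every negation and wand is *guarded*. Under the standard semantics, dropping the guards gives undecidability [12]. Entailment between two predicate atoms is 2EXPTIME-hard [9].
- **Small models.** Dacík et al. [6] prove small-model bounds for three kinds of lists, with guarded negation and no wand. They suggest that such bounds extend to more complex definitions.
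- **Quantifiers.** Standard first-order separation logic with one field is undecidable and has the power of second-order logic [3]. Its wand-free fragment [3] and its prenex fragment [10] are decidable.

We prove the following, with no restriction on negation or the wand.

| Predicates | Quantifiers | SSL satisfiability |
|---|---|---|
| Rooted, of fixed MSO rank and treewidth | none | PSPACE-complete |
| Any fixed system of definitions as in [11] | none | PSPACE-complete |
| Such a system as input, of bounded width | none | EXPTIME-complete |
| Such a system as input | none | 2EXPTIME-complete |
| All MSO predicates, one field | arbitrary | TOWER-complete |

The upper bounds are the main contribution. The lower bounds in the first four rows follow from known results.

The proof in [14] splits a heap into indecomposable *chunks*, and a chunk of a list is just a path between two named locations. For general predicates, one chunk can contain arbitrarily many named locations, and the wand can add heaps of arbitrary treewidth. We show that chunks of large treewidth are interchangeable, and that every other chunk can be compressed to size linear in the number of variables.

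## 2. Definitions and theorems

### The logic

Fix an infinite set Loc of locations and a number d ≥ 1 of fields. A *heap* is a finite partial map h: Loc ⇀ Loc^d. We view it as a set of *cells* ℓ ↦ (ℓ₁,…,ℓ_d), where ℓ is the *address* of the cell. Locations in dom(h) are *allocated*, and locs(h) is the set of all locations occurring in h. The *graph* of h has the edges ℓ → ℓᵢ. The treewidth of h is that of the underlying undirected graph.

A *stack* s is a finite partial map from variables to locations, defined on nil. Its values are the *named* locations. Heaps considered together with s never allocate s(nil).

As in [14], the *strong union* h₁ ⊎ h₂ equals h₁ ∪ h₂. It is defined when the domains are disjoint and every location in locs(h₁) ∩ locs(h₂) is named.

The atoms are emp, x = y, x ≠ y, x ↦ (y₁,…,y_d) and predicate atoms P(x̄). The first three require an empty heap, and the points-to atom describes a one-cell heap. Boolean connectives are classical, and:

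- (s,h) ⊨ φ ∗ ψ iff h = h₁ ⊎ h₂ with (s,h₁) ⊨ φ and (s,h₂) ⊨ ψ.
- (s,h) ⊨ φ −⊛ ψ iff there is g with (s,g) ⊨ φ and (s,h ⊎ g) ⊨ ψ.
- (s,h) ⊨ ∃y φ iff (s[y ↦ ℓ],h) ⊨ φ for some ℓ ∈ Loc.

Bound variables are always fresh, so a quantifier extends the stack. The magic wand is φ −∗ ψ := ¬(φ −⊛ ¬ψ). We write ◇φ for φ ∗ true.

The *satisfiability problem* asks, given φ and a finite set X containing nil and the free variables of φ, whether φ has a model with dom(s) = X. Entailment reduces to unsatisfiability of φ ∧ ¬ψ. Throughout, **n** is |X| plus the number of bound variables, and **m** is the number of atom occurrences in φ.

### Predicates

A predicate is *rooted* if, in each of its models, every allocated location is reachable from the value of an argument. It has *treewidth at most w* if all its models do. We take w ≥ 1, so the built-in atoms have both properties.

An *MSO predicate* is given by a monadic second-order formula θ(x̄) over one (d+1)-ary relation, the set of cells. It is evaluated on the universe locs(h) ∪ s(x̄).

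A *PCE system* Φ [11] is a finite set of rules

P(x₁,…,x_a) ⇐ ∃ȳ. x₁ ↦ (z₁,…,z_d) ∗ Q₁(ū₁) ∗ … ∗ Q_r(ū_r) ∗ Π,

where Π consists of equalities and disequalities. The rules have the usual least-fixed-point semantics, with ordinary disjoint union in their bodies. This shape of rule is called *progress*. Two more conditions are required.

- *Connectivity:* the first argument of each Qᵢ is among z₁,…,z_d.
- *Establishment:* in every model of the quantifier-free body of a rule, the value of each variable in ȳ is allocated, or equals the value of a parameter or of nil.

The *width* k of Φ is the maximum of d+1 and the number of variables other than nil in a rule. PCE systems define, for example, doubly-linked lists, nested lists, and trees with parent pointers and linked leaves.

Rootedness, treewidth bounds and establishment are promises about the input.

### Results

**Theorem 1.** Fix d, q and w. Consider quantifier-free formulas whose predicates are rooted, have treewidth at most w, and are given in the input by MSO formulas of quantifier rank at most q. Satisfiability is PSPACE-complete, and every satisfiable formula has a model with O(n² + m) cells.

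The number and the arities of the predicates are unbounded. The main theorem of [14] is the case d = 1 with the single predicate ls. Trees with any number of holes are covered as well.

**Theorem 2.** Satisfiability of a quantifier-free formula φ over a PCE system Φ of width k is decidable in time 2^(poly(|φ|,n) · |Φ|^O(k³)). The problem is:

- (a) PSPACE-complete for every fixed Φ;
- (b) EXPTIME-complete for systems of width at most k, for every fixed k ≥ 3;
- (c) 2EXPTIME-complete in general.

For the third theorem, define *bounded* formulas by the following grammar, in which ψ is arbitrary:

β ::= atom | β ∧ ψ | ψ ∧ β | β ∨ β | β ∗ β | ψ −⊛ β | ∃y β.

A formula is *tame* if the body of each of its existential quantifiers is bounded. All Boolean and spatial combinations of existentially quantified symbolic heaps are tame. Universal quantifiers are available under a predicate, since P(x̄) ∧ ∀y ψ is equivalent to P(x̄) ∧ ¬∃y (P(x̄) ∧ ¬ψ).

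**Theorem 3.**

- (a) For d = 1, satisfiability of arbitrary first-order SSL formulas with arbitrary MSO predicates is TOWER-complete. Hardness holds without predicates and wands.
- (b) For every d, satisfiability of tame formulas with MSO predicates of treewidth at most w is in TOWER. The predicates and w are part of the input.

TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness is under elementary reductions [17].

Finally, Theorem 1 fails without rootedness unless PSPACE = NEXPTIME.

**Proposition 4.** For d = 2 there is a single MSO predicate of treewidth 1 for which quantifier-free satisfiability is NEXPTIME-hard.

## 3. Replacing chunks

Fix the input formula φ and a stack s with at most n variables. We omit s from the notation.

Call two cells of h adjacent if they share an unnamed location. The connected components are the *chunks* of h, as in [14]. The decompositions h = h₁ ⊎ h₂ are exactly the ways of dividing the chunks into two groups. The *anchors* of a heap are its allocated named locations.

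Satisfaction is invariant under permutations of Loc, so we may rename unnamed locations freely. Write h ⊕ g for the strong union of copies of h and g whose unnamed locations are disjoint. It is defined exactly when h and g have no common anchor. Up to renaming, ⊕ is associative and commutative, and it can replace ⊎ in the semantics.

Let Ψ be the set of subformulas of φ whose free variables are in dom(s) and whose bound variables are not. A member of Ψ is *basic* if it is an atom or begins with ∃.

Write **h ≈ h′** if h and h′ have the same anchors and

h ⊕ g ⊨ ψ ⇔ h′ ⊕ g ⊨ ψ  (1)

for all ψ ∈ Ψ and all g for which the sums are defined. This is an equivalence relation, and it is preserved by adding the same heap to both sides.

**Lemma 5 (exchange).** Let c and c′ be chunks with the same anchors. If they satisfy (1) for all basic ψ, then c ≈ c′.

*Proof.* Use induction on ψ, for all g simultaneously. The Boolean cases are immediate.

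In a split of c ⊕ g witnessing ψ₁ ∗ ψ₂, the chunk c lies entirely on one side. Replace it by c′ there and apply the induction hypothesis.

If f witnesses c ⊕ g ⊨ ψ₁ −⊛ ψ₂, apply the hypothesis for ψ₂ with g ⊕ f in place of g. Then f is also a witness for c′ ⊕ g. The converses are symmetric. ∎

Call a chunk c *dead* if no heap c ⊕ g satisfies a basic formula. By Lemma 5, dead chunks with the same anchors are equivalent.

For a set A of named locations other than s(nil), let D_A be the chunk with the cells a ↦ (u,…,u) for a ∈ A ∪ {v}. Here u and v are distinct unnamed locations. This chunk has treewidth 1. Put D = D_∅, and write jD for the sum of j copies of D.

**Lemma 6 (normal form).** Suppose that φ is quantifier-free and its predicates are rooted and have treewidth at most w. Then jD ≈ mD for all j ≥ m. Moreover, every heap is equivalent to a sum of at most m copies of D and at most n chunks that have anchors and treewidth at most w.

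*Proof.* Three kinds of chunks are dead.

- A chunk of treewidth greater than w is dead, because treewidth is monotone under subgraphs.
- A chunk c without anchors is dead. In c ⊕ g, the set dom(c) contains no named location and is closed under predecessors, so it is unreachable from the named locations.
- D_A is dead, because v is unnamed and has no predecessor.

Replace each chunk of the first two kinds by D_A, where A is its anchor set. At most n chunks have anchors, and all the others are now copies of D.

It remains to bound the number of copies, for which we follow the counting argument of [14]. Let a(ψ) be the number of atom occurrences in ψ. We show by induction that for all g and all j, j′ ≥ a(ψ),

g ⊕ jD ⊨ ψ ⇔ g ⊕ j′D ⊨ ψ.

For atoms both sides are false. The Boolean cases are immediate. For −⊛, absorb the witness into g and apply the hypothesis to the right operand.

For ψ₁ ∗ ψ₂, put aᵢ = a(ψᵢ), and suppose a witnessing split divides the copies as j = j₁ + j₂. Choose j′ = j₁′ + j₂′ as follows. If j₁ < a₁, take j₁′ = j₁. If j₂ < a₂, take j₂′ = j₂. Otherwise take j₁′ = a₁. Since j, j′ ≥ a₁ + a₂, for each i either jᵢ′ = jᵢ or both numbers are at least aᵢ. The induction hypothesis applies to both sides. ∎

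The next lemma uses the evaluation scheme of [4].

**Lemma 7 (evaluation).** Suppose that atoms can be evaluated in polynomial space. Suppose also that we are given S such that, for every stack with at most n variables, every heap is equivalent to one with at most S cells. Then satisfiability is decidable in space polynomial in S and the input size.

*Proof.* Enumerate, up to renaming, all stacks on X and all heaps with at most S cells. Evaluate φ on each of them recursively.

- For ∗, try all strong splits.
- For ∃, try the named locations, the locations of the heap, and one fresh location.
- For −⊛, try all witnesses with at most S cells, up to renaming. This suffices because, by (1), a heap equivalent to a witness is a witness.

The recursion has depth at most |φ|, and every heap in it has at most (|φ|+1)S cells. ∎

## 4. Compressing a chunk

The technique of this section adapts protrusion replacement from graph algorithms [2].

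A *piece* (h,B) is a heap together with a tuple B of distinct locations, its *ports*. We also treat B as a set. The *interior* of the piece is locs(h) ∖ B.

The piece (h,B) is a *gluing* of (h₁,B₁),…,(h_r,B_r) if:

- the hᵢ have pairwise disjoint domains and their union is h;
- the interiors of the pieces (hᵢ,Bᵢ) are pairwise disjoint and avoid B ∪ B₁ ∪ … ∪ B_r.

The *pattern* of the gluing records the lengths of B, B₁,…,B_r and the equalities between their entries.

Define the chunks of a piece as before, with the ports playing the role of named locations. The *chunk table* of (h,B) gives, for each set E of ports, the number of chunks c with locs(c) ∩ B = E, counted as 0, 1 or "at least 2". In such data, ports are identified by their positions in B.

A *typing* τ assigns a *type* to each piece. It must be invariant under permutations of Loc and satisfy:

- **(T1)** The type determines the number of ports, the allocated ports and the chunk table.
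- **(T2)** The type of a gluing is determined by the pattern and the types of the glued pieces.

Let N be a tuple listing the named locations of s. A typing is *adequate* if, for every s, the type τ(h,N) determines which atoms of φ hold in (s,h).

**Lemma 8.** The data in (T1) for a gluing can be computed from the pattern and the same data for the glued pieces.

*Proof.* A port in B is allocated iff it is an allocated port of some glued piece.

Form a graph whose vertices are the chunks of all the glued pieces. Join two of them if they share a port that is not in B. The components of this graph are the chunks of (h,B).

A chunk whose ports all lie in B is an isolated vertex, so the capped counts of such chunks simply add. Any other chunk is adjacent to all chunks with the same set of ports, so for these only existence matters. Hence the tables determine the remaining components and the ports they contain. ∎

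Fix a typing and a number w, and put

W = (d+1)(w+1), K = 3W.

Let I be a finite upper bound on the number of types of pieces with at most K ports. Let **T** be the least set of types that contains the types of one-cell pieces with at most K ports and is closed under gluing two pieces into a piece with at most K ports.

**Lemma 9 (compression).** Let h be a nonempty heap of treewidth at most w, and let N be a tuple of at most n distinct locations, where n ≥ 1. Then (h,N) is a gluing of at most 3n pieces with types in T. Moreover, τ(h,N) = τ(h′,N) for some h′ with at most 3n·2^I cells.

*Proof.* **Step 1: a tree of cells.** Let g be a nonempty heap of treewidth at most w. We construct a rooted binary tree whose leaves are the cells of g. Let g_t be the set of cells below a node t, and let

∂t = locs(g_t) ∩ locs(g ∖ g_t).

We want |∂t| ≤ W for all t.

Take a tree decomposition with bags of size at most w+1. Add to each bag the successors of its allocated members. The bags containing a given location remain connected, because its original subtree meets the subtree of each of its predecessors. The bags now have size at most W, and each cell lies within some bag.

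Attach each cell as a new leaf at such a bag. Root the tree and make it binary by duplicating nodes. Then ∂t is contained in the bag at t. Finally, delete subtrees without cells and suppress nodes with one child.

**Step 2: pieces with few ports.** Let g be as in Step 1, and let B ⊆ locs(g) have at most 2W elements. Give g_t the ports ∂t ∪ (B ∩ locs(g_t)). There are at most K of them. The piece at an inner node is a gluing of the pieces at its children, and the piece at the root is (g,B). Hence τ(g,B) ∈ T.

**Step 3: cutting h.** We may assume that h has at least two cells. Take the tree of Step 1 for h. For each location in N ∩ locs(h), mark one leaf whose cell contains it.

Let M consist of the marked leaves, their pairwise lowest common ancestors, and the root. This set is closed under lowest common ancestors. It has at most n leaves and at most n inner nodes.

Partition h as follows. Each marked cell is a part. In addition, for each inner node t ∈ M and each child t′ of t, form one part:

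- h_{t′}, if the subtree at t′ contains no node of M;
- h_{t′} ∖ h_u otherwise, where u is the unique topmost node of M in that subtree.

Discard empty parts. At most 3n parts remain. Give each part g the ports

locs(g) ∩ (N ∪ locs(h ∖ g)).

Then (h,N) is a gluing of these pieces.

A marked cell has at most d+1 ≤ W ports. In any other part, a location of N also occurs in a marked cell outside the part. So all ports of that part lie in ∂t′, or in ∂t′ ∪ ∂u. Every part therefore has at most 2W ports, and by Step 2 its type is in T.

**Step 4: small representatives.** The iteration defining T stabilizes within I rounds. Each round at most doubles the number of cells needed. So each type in T has a representative with at most 2^I cells.

Replace each part by such a representative, with the same ports and a fresh interior. By (T1) the domains remain disjoint. By (T2) the new gluing has the type of (h,N). ∎

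**Lemma 10.** Under the hypotheses of Lemma 6, let τ be an adequate typing. If c is a chunk and τ(c,N) = τ(c′,N), then c′ is a chunk and c ≈ c′. Every heap is equivalent to one with at most 3n²·2^I + m cells.

*Proof.* By (T1), c′ is a single chunk with the same anchors as c. By (T2), the pieces (c ⊕ g, N) and (c′ ⊕ g, N) have the same type, so they satisfy the same atoms. Lemma 5 gives c ≈ c′.

For the last claim, apply Lemma 6 and then compress each chunk with anchors by Lemma 9. ∎

## 5. Proof of Theorem 1

Let M(h,B) be the structure with universe locs(h) ∪ B, the relation of cells, and a constant for each port. Let τ_r(h,B) consist of the data in (T1) and the rank-r MSO theory of M(h,B).

Then τ_r is a typing. This follows from Lemma 8 and the standard composition property of MSO (see [5]), whose proof in our setting is as follows. Given two gluings with the same pattern and the same types of pieces, Duplicator plays her winning strategies for the r-round MSO game on all pieces simultaneously. The strategies agree on shared locations, because these are constants. Every cell lies within one piece, so the combined strategy wins. Ports that occur in no cell are isolated constants, and may be added or removed on both sides.

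The typing τ_{q+d+1} is adequate. The built-in atoms have rank at most d+1. Relativizing the quantifiers of a predicate to locs(h) ∪ s(x̄) raises its rank by at most d+1.

For fixed d, q and w, the number I is a constant, because it counts only types with at most K ports. Lemma 10 gives the bound S = O(n² + m). MSO model checking is in PSPACE, so Lemma 7 puts satisfiability in PSPACE.

Hardness needs no predicates. The reduction from QBF in [14] applies for every d, with x ↦ (nil,…,nil) in place of x ↦ nil. ∎

## 6. Proof of Theorem 2

We may assume that Φ contains a rule Pt(x,z̄) ⇐ x ↦ z̄, so that points-to atoms are predicate atoms and k ≤ |Φ|.

A *call* is an expression P(ā) whose arguments are locations. Its *address* is its first argument. An *instance* of a rule is a valuation of its variables that satisfies Π. An instance has a head call, one cell, and a list of body calls.

A heap satisfies P(ā) iff it has a *derivation* of that call. This is a finite tree of instances in which the root has head P(ā), the heads of the children of a node are its body calls, and each cell of the heap is produced exactly once, with no other cells produced.

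### 6.1 Treewidth

Bounded treewidth is due to [11]. We include a proof for the form of establishment used here.

**Lemma 11.** The predicates of Φ are rooted and have treewidth at most 2k. In a model of P(ā), every unallocated location of the heap lies in Z = ā ∪ {s(nil)}.

*Proof.* By connectivity, the cell at each node of a derivation points to the addresses of its children. This gives rootedness.

Let V_t be the set of values of the variables at node t. We claim that the bags V_t ∪ Z form a tree decomposition. They have size at most 2k+1, and every cell lies in a bag. It remains to check connectedness.

Fix ℓ ∉ Z and a component Γ of {t : ℓ ∈ V_t}. Let t be the top node of Γ. Then ℓ is not an argument of the head at t, so it is the value of an existential variable there. By establishment, ℓ is allocated at a node u in the subtree of t. This already proves the last assertion of the lemma.

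Suppose that u ∉ Γ. The top node t′ of the component of u is then a proper descendant of t, and ℓ is not an argument of the head at t′. Replace ℓ by a fresh location throughout the subtree of t′. The result is a derivation with the same instance at t in which ℓ is unallocated. This contradicts establishment.

Every component therefore contains the unique node that allocates ℓ. So there is only one component. ∎

From now on we pass nil to the predicates as an additional parameter. The rules then contain no constants, arities are at most k+1, and the models of the atoms are unchanged.

### 6.2 A computable typing

We summarize partial derivations by their roots and open calls, an idea taken from [12]. Here the summaries are needed for arbitrary pieces.

A *partial derivation* of a piece (h,B) is a finite forest labelled by calls with pairwise distinct addresses, such that:

- each node is either an *open* leaf or is *expanded* by an instance whose head is its label and whose body calls label its children;
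- all roots are expanded, and the cells of the expanded nodes are exactly the cells of h;
- the addresses of all roots and open leaves are ports.

Its *summary* consists of the root calls, the open calls, the map sending each open call to the root above it, and a set of *marked* locations. The marked locations are those arguments of root and open calls that lie in the interior of the piece.

The *profile* of (h,B) is the set of images of its summaries under all permutations of Loc that fix the ports. We store it as a finite set of orbits. Let τ(h,B) consist of the profile and the data in (T1).

**Lemma 12.** The map τ is an adequate typing. The type of a gluing whose port tuples have total length p is computable from the pattern and the types of the pieces in time 2^poly(p,|Φ|). For w = 2k we may take I = 2^(|Φ|^O(k³)).

*Proof.* **Adequacy.** For ā ⊆ N, the call P(ā) holds iff the profile contains the summary with the single root P(ā) and no open calls. The chunk table determines whether the heap is empty.

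**The gluing procedure.** Let (h,B) be glued from pieces (hᵢ,Bᵢ), and let C be the union of B and all Bᵢ. The chunk tables determine C ∩ locs(h).

Choose a member Sᵢ of each profile, with marked set Yᵢ. If an open call of one chosen summary equals a root call of another, call both *matched*. The choice is *admissible* if:

1. the sets Yᵢ are pairwise disjoint and avoid C;
2. the open calls of all the Sᵢ have pairwise distinct addresses, and every open call whose address is an allocated port of some piece is matched;
3. identifying matched calls creates no cycle;
4. all unmatched root and open calls have addresses in B.

The *result* of an admissible choice consists of the unmatched root and open calls, with the induced map to roots. An argument is marked in the result if it lies in some Yᵢ or in (C ∩ locs(h)) ∖ B.

We show that the orbits of the results are exactly the profile of (h,B). Together with Lemma 8, this proves (T2).

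**Every summary is a result.** Let F be a partial derivation of (h,B). Form Fᵢ from the nodes expanded with cells of hᵢ, keeping their other children as open leaves.

The address of a root of Fᵢ occurs in hᵢ. It either lies in B or, by connectivity, occurs in a parent cell from another piece. The address of an open leaf of Fᵢ occurs in hᵢ, again by connectivity. It either lies in B or is allocated in another piece. In all cases the address is not interior to piece i, so it belongs to Bᵢ.

Thus Fᵢ is a partial derivation of (hᵢ,Bᵢ). The summaries of the Fᵢ satisfy condition 1 by the definition of gluing. They satisfy conditions 2–4 because F is a partial derivation. Their result is the summary of F.

**Every result is in the profile.** Take an admissible choice. Each Sᵢ is the summary of a partial derivation Fᵢ of a renamed copy (hᵢ′,Bᵢ) of piece i. The interior locations of hᵢ′ that occur in Sᵢ are exactly those in Yᵢ. Rename all its other interior locations, in both hᵢ′ and Fᵢ, to globally fresh ones. This leaves Sᵢ unchanged.

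By condition 1, the copies glue to a piece (h′,B). It is a renaming of (h,B) by a permutation that fixes C.

Join the Fᵢ at the matched calls. By condition 3 we obtain a forest. Its expanded nodes have distinct addresses, because the domains of the copies are disjoint. By condition 2, its open leaves have distinct unallocated addresses. By condition 4, it is a partial derivation of (h′,B). Its summary, including the marks, is the result of the choice.

**Bounds.** A choice involves at most p calls. Up to renaming, its arguments come from C and p(k+1) further locations. Enumerating all choices therefore takes time 2^poly(p,|Φ|).

A summary with b ≥ 1 ports has at most one call per port. For each port we specify its role, a predicate, and the arguments with their marks. The number of orbits is thus at most

((b+2) · |Φ| · (3b(k+1))^(k+1))^b.

For b ≤ K = O(k²), this is |Φ|^O(k³). A profile is a set of orbits, and there are at most 3^(2^b) chunk tables. The bound on I follows. ∎

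### 6.3 The algorithm

Try each of the at most nⁿ stacks up to renaming, and proceed as follows.

**Compute T.** The types of one-cell pieces are found by enumerating rule instances up to renaming. Close this set under binary gluing, using Lemma 12. A pattern can be realized with given types exactly when no location is an allocated port of two pieces.

**Compute the chunk types.** Enumerate all gluings of at most 3n types from T with outer ports N. Let 𝒞 be the set of resulting types that describe a single chunk with a nonempty anchor set not containing s(nil). By Lemma 9, 𝒞 contains the type of every chunk that has anchors and treewidth at most 2k. The number of gluings is at most

(I+1)^(3n) · p^p, where p = 3nK + n.

**Form states.** A *state* is a pair (U,j), where U ⊆ 𝒞 consists of types with pairwise disjoint anchor sets and 0 ≤ j ≤ m. It represents the sum of jD and one chunk of each type in U.

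By Lemma 10, this heap is well defined up to ≈. By Lemma 6, every heap is equivalent to a represented one. There are at most (m+1)(|𝒞|+1)ⁿ states.

**Evaluate.** Compute bottom-up the set of states satisfying each subformula.

- An atom is false if j > 0. If j = 0, glue the types in U and use adequacy.
- Boolean connectives are set operations.
- (U,j) satisfies ψ₁ ∗ ψ₂ iff there are a partition U = U₁ ⊔ U₂ and a sum j = j₁ + j₂ such that each (Uᵢ,jᵢ) satisfies ψᵢ.
- (U,j) satisfies ψ₁ −⊛ ψ₂ iff some state (U′,j′), with anchors disjoint from those of U, satisfies ψ₁, and (U ∪ U′, min(m, j+j′)) satisfies ψ₂.

The rule for ∗ lists exactly the splits of the represented heap. The rule for −⊛ is correct because every witness is equivalent to a represented heap, and because jD ≈ mD for j ≥ m.

The formula is satisfiable iff some state satisfies it for some stack. By Lemma 12, the total time is 2^(poly(|φ|,n) · |Φ|^O(k³)). This gives the upper bounds in (b) and (c).

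For fixed Φ, the number I is constant, and an atom can be checked in NP by guessing a derivation. Lemmas 10 and 7 give the upper bound in (a).

### 6.4 Lower bounds

Hardness in (a) is as in Theorem 1.

For (c), deciding whether P(x) entails Q(x) over a PCE system is 2EXPTIME-hard [9]. The entailment fails iff P(x) ∧ ¬Q(x) is satisfiable.

For (b), we use inclusion of nondeterministic tree automata, as in [1]. This problem is EXPTIME-hard [18]. By the usual coding, we may assume one binary symbol, one constant, and one accepting state per automaton. Translate a binary transition from children states a, b to a state e, and a leaf transition to e, into the rules

P_e(x) ⇐ ∃y,z. x ↦ (y,z) ∗ P_a(y) ∗ P_b(z) and P_e(x) ⇐ x ↦ (nil,nil).

This is a PCE system of width 3, and the models of P_e(x) are the trees accepted in state e. So inclusion becomes entailment between two atoms. ∎

### 6.5 A consequence for the standard semantics

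The *guarded* formulas of [12] are built from atoms using ∗, ∧, ∨ and the forms φ ∧ ¬ψ, φ ∧ (ψ −∗ χ) and φ ∧ (ψ −⊛ χ), with all operands guarded.

**Corollary 13.** The upper bounds of Theorem 2 hold for guarded formulas under the standard semantics.

*Proof.* By Lemma 11 and induction, in every standard model of a guarded formula, all unallocated locations of the heap are named. Two such heaps with disjoint domains share only named locations, so their ordinary and strong unions coincide. A second induction shows that the two semantics agree on guarded formulas. This is the argument used for positive formulas in [14]. ∎

Thus Theorem 2 contains the 2EXPTIME bound of [12], and lowers it for fixed systems and for bounded width.

## 7. Proof of Theorem 3

### 7.1 Invariance

Let q bound the ranks of the predicates. Let M(s,h) be the structure M(h,N), with one constant for each variable in dom(s). Write ≡_r for agreement on MSO sentences of rank at most r. Put

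r(ψ) = q + d + 1 + (d+3)·depth(ψ),

where atoms have depth 0. The treatment of the wand in the next lemma follows the idea of adjunct elimination by games [7].

**Lemma 14.** Let ψ be any formula, tame or not. If dom(s) = dom(s′) and M(s,h) ≡_{r(ψ)} M(s′,h′), then (s,h) ⊨ ψ iff (s′,h′) ⊨ ψ.

*Proof.* Use induction on ψ, and put r = r(ψ). Atoms were treated in Section 5, and the Boolean cases are immediate. By symmetry, it suffices to transfer truth from (s,h) to (s′,h′).

*Case ∃y ψ₁.* If the witness lies in M(s,h), answer it in one round of the game. Otherwise choose a location outside M(s′,h′). Adding an isolated constant to both structures preserves ≡_r. In both cases the induction hypothesis applies.

*Case ψ₁ ∗ ψ₂.* Let h = h₁ ⊎ h₂ be a witnessing split, and put Y = dom(h₁). Choose Y′ with

(M(s,h),Y) ≡_{r−1} (M(s′,h′),Y′).

A sentence of rank at most d+2 says that Y consists of allocated locations, and that no unnamed location occurs both in a cell with address in Y and in a cell with address outside Y. Hence Y′ defines a strong split h′ = h₁′ ⊎ h₂′.

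The structure M(s,hᵢ) is definable in (M(s,h),Y). Its universe is defined with rank at most d+1, and its cells without quantifiers. Therefore M(s,hᵢ) ≡_{r−d−2} M(s′,hᵢ′), and the induction hypothesis applies.

*Case ψ₁ −⊛ ψ₂.* The two stacks satisfy the same equalities, so after renaming we may assume s = s′. The heaps h and h′ have the same anchors. If g is a witness for h, the composition property gives M(s,h ⊕ g) ≡_r M(s,h′ ⊕ g). So g is a witness for h′. ∎

There are finitely many theories of each rank. Consequently, over a given stack domain, every first-order SSL formula is equivalent to an MSO sentence. This contrasts with the second-order power of the standard wand [3].

### 7.2 Upper bounds

We first find w′ such that all models of basic formulas have treewidth at most w′.

For d = 1, every component of the graph of a heap has at most one cycle. So all heaps have treewidth at most w′ = 2.

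For d ≥ 2 and tame φ, take w′ = w + n|φ|. This bound follows by induction on bounded formulas. For ∗, join tree decompositions of the two parts and add the at most n named locations to every bag. A model of ψ −⊛ β is a subheap of a model of β. In the other cases, the heap itself satisfies a bounded operand.

Use the typing τ_Q with Q = r(φ). Let I be as in Section 4, for treewidth w′. Let J bound the number of types with at most n ports. By (T2) and Lemma 14,

τ_Q(h,N) = τ_Q(h′,N) implies h ≈ h′.  (2)

We now shrink an arbitrary heap in three steps.

1. A chunk of treewidth greater than w′ is dead. Such a chunk exists only if d ≥ 2. Replace it by a (w′+1) × (w′+1) grid of unnamed cells, using self-pointers for unused fields, together with cells pointing from its anchors to a corner of the grid. The new chunk has the same anchors and treewidth greater than w′. By Lemma 5 it is equivalent to the old one.

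2. Replace each remaining chunk by one of the same type with at most 3n·2^I cells. This is justified by Lemma 9 and (2).

3. Write the heap as a sum c₁ ⊕ … ⊕ c_t of chunks. If t ≥ J, two of its t+1 prefix sums have the same type. By (2), we may delete the chunks between them. Repeat until t < J.

Every heap is thus equivalent to one with at most

S = J · max(3n·2^I, (w′+1)² + n)

cells.

The usual counting of MSO theories gives explicit values for I and J. They are towers of exponentials of height O(Q), whose top entries are elementary in the input size. Lemma 7 now proves the upper bounds in (a) and (b).

### 7.3 Lower bound

Satisfiability of first-order logic over nonempty finite binary words with order is TOWER-hard [19, 17]. We reduce it to SSL with d = 1. Define

- x ≐ y := ◇(x = y);
- x ↪ y := ◇(x ↦ y);
- al(x) := ∃v (x ↪ v).

These express equality, the presence of a pointer, and allocation. For the second formula, note that a cell whose locations are all named is a chunk by itself. Next define

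Acyc := ¬◇(¬emp ∧ ∀u∀v (u ↪ v → al(v))),

R(x,y) := ◇(al(x) ∧ ∀u∀v (u ↪ v → al(v) ∨ v ≐ y)).

*Acyc holds iff the heap has no cycle.* A nonempty finite heap whose targets are all allocated has a cycle. Conversely, the cells from which a given cycle is reachable form such a heap, and they share no location with the other cells.

*In an acyclic heap, R(x,y) holds iff there is a nonempty path from s(x) to s(y).* In a witnessing subheap, the path from s(x) must eventually leave the domain, and it can do so only at s(y). Conversely, take all cells with a nonempty path to s(y). They share at most the named location s(y) with the other cells, so they form a witnessing subheap.

Let a be a free variable. A model of Acyc ∧ al(a) encodes a nonempty word. Its positions are the locations x with R(a,x), ordered by R. A position carries the letter 1 iff it has two distinct predecessors, which is expressible with ↪ and ≐.

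Every nonempty word arises in this way, from a path with one extra cell pointing to each position labelled 1. Translate a sentence about words by relativizing its quantifiers and substituting these definitions, and conjoin Acyc ∧ al(a). This preserves satisfiability and proves Theorem 3. ∎

**Remark.** For d ≥ 2, some restriction on quantifiers is necessary. The formula E(x,y) := ∃z ◇(z ↦ (x,y,…,y)) defines an arbitrary finite binary relation. Relativize quantifiers to the non-nil locations x with E(x,nil). Trakhtenbrot's theorem then gives undecidability, as in [4].

## 8. Proof of Proposition 4

Let H(x) say that the undirected graph of the heap is a forest and that x is the target of a pointer. This is an MSO predicate of treewidth 1.

We reduce from the truth of dependency-quantified Boolean formulas

∀u₁…u_r ∃e₁(U₁)…∃e_t(U_t) μ,

where eᵢ may depend only on the set Uᵢ of universal variables. This problem is NEXPTIME-complete [16].

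Use the Boolean variables and one further variable z as stack variables. A chunk encodes the assignment in which x is true iff the chunk satisfies H(x).

If the stack is injective, every assignment is encoded by a chunk without anchors. For true variables x₁,…,x_j, take unnamed locations v₀,…,v_{j+1} and the cells v₀ ↦ (v₁,v₁) and vᵢ ↦ (vᵢ₊₁, s(xᵢ)) for 1 ≤ i ≤ j.

Put

one := ¬emp ∧ ¬(¬emp ∗ ¬emp),

df(x) := (one ∧ H(x)) ∗ (one ∧ ¬H(x)).

The formula df(x) says that the heap consists of exactly two chunks and that they differ on x. Let μ^H be μ with each variable x replaced by H(x). Take the conjunction of:

1. ◇(x ≠ y), for all distinct stack variables x and y;
2. ¬◇(one ∧ (H(z) ∨ ¬μ^H));
3. ¬◇(df(eᵢ) ∧ ⋀_{u∈Uᵢ} ¬df(u)), for each i;
4. (one ∧ H(z)) −∗ ◇(df(z) ∧ ⋀_j ¬df(u_j)).

Condition 2 says that every chunk satisfies μ and makes z false. Condition 3 says that chunks agreeing on Uᵢ agree on eᵢ. Given conditions 1 and 2, condition 4 says that every assignment to the universal variables occurs in some chunk. Indeed, a pair of chunks differing on z must consist of the added chunk and an original one.

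A model therefore yields Skolem functions for the eᵢ. Conversely, Skolem functions yield a model with one anchor-free chunk for each assignment to the universal variables. The reduction takes polynomial time. ∎
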